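# Uniform Wiener–Wintner theorems for operators on Bochner spaces without mixing assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthmann and Farhangi proved a uniform vector-valued Wiener–Wintner theorem for weakly mixing functions of strongly pointwise absolutely Cesàro bounded operators. We remove the $L^\infty$ hypothesis from their theorem. For reflexive ranges, under a finiteness or power-boundedness condition, we instead replace their Cesàro bound by finiteness of a maximal function, drop weak mixing, and allow nilsequence weights. In particular, every operator in Chacon's vector-valued ergodic theorem satisfies the Wiener–Wintner theorem for all nilsequences outside a single null set. We also give a necessary and sufficient condition for uniform convergence to zero.

## 1. Introduction

Let $(X,\mathscr B,\mu)$ be a complete $\sigma$-finite measure space and $E$ a complex Banach space. Write $L^p=L^p(X,\mu;E)$ and $D=L^1\cap L^\infty$. Throughout, $T$ is a bounded linear operator on $L^1$. We will often assume

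$$\|T^nu\|_\infty\le K\|u\|_\infty\qquad(u\in D,\ n\ge0).\tag{B}$$

### Previous results

For measure-preserving transformations, Bourgain [Bo] proved the uniform Wiener–Wintner theorem. Polynomial weights were treated by Lesigne [Les] and Frantzikinakis [Fr], and nilsequence weights by Host–Kra [HK1] and Eisner–Zorin-Kranich [EZ]. Quantitative polynomial results appear in [BJT]. For scalar Dunford–Schwartz operators, weighted theorems can be transferred from transformations using the linear modulus; see [CLO].

Two classes of operators on Bochner spaces are relevant here.

First, call $T$ a *Chacon operator* if it is an $L^1$ contraction satisfying (B). For reflexive $E$, Chacon [Ch] (for $K=1$) and Yoshimoto [Yo] proved the pointwise ergodic theorem. El Berdan [EB] proved convergence for $K=1$ and each fixed bounded Besicovitch weight, with a null set depending on the weight. Chacon operators need not be dominated by a positive contraction (Section 8), so the scalar method does not apply.

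Second, Barthmann and Farhangi [BF] call $T$ *paCb* if, for some constant $C$ and every $u\in L^1$,

$$\limsup_N\frac1N\sum_{n=1}^N\|T^nu(x)\|\le C\|u\|_1\quad\text{a.e.}$$

They call $T$ *spaCb* if (B) also holds. Their main theorem [BF, Theorem 1.5] says that if $T$ is spaCb and $f$ is weakly mixing, then

$$\lim_N\sup_{|\lambda|=1}\Big\|\frac1N\sum_{n=1}^N\lambda^nT^nf(x)\Big\|=0\quad\text{a.e.}\tag{1}$$

Here weakly mixing means that $\frac1N\sum_{n\le N}|\langle T^nf,g\rangle|\to0$ for all $g\in(L^1)^*$. Under an additional weak almost periodicity assumption they obtain convergence for all $\lambda$ without weak mixing [BF, §2.4]. They also show that their hypotheses do not give (1) with polynomial phases [BF, §2.6]. The paCb condition is restrictive: on a nonatomic space it fails for the identity.

### New results

A *weight* is a sequence $c=(c_n)_{n\in\mathbb Z}$ with $|c_n|\le1$. The weights form a compact metrizable space $W$ in the product topology, with shift $(Sc)_n=c_{n+1}$. A *family* is a nonempty compact set $Z\subseteq W$ with $SZ=Z$. For a sequence $a$ in $E$, put

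$$A_N^ca=\frac1N\sum_{n=1}^Nc_na_n,\qquad \omega_Z(a)=\limsup_N\sup_{c\in Z}\|A_N^ca\|.$$

When $a_n=T^nf(x)$, we write $A_N^cf(x)$ and $\omega_Zf(x)$. Our maximal hypothesis is

$$M_Zu(x):=\sup_N\sup_{c\in Z}\|A_N^cu(x)\|<\infty\quad\text{a.e., for every }u\in L^1.\tag{M}$$

Both spaCb operators and Chacon operators satisfy (M) for every family. The first assertion is immediate, and the second is Lemma 6.

A scalar sequence $s$ has *uniform mean* $\mathfrak m(s)$ if $\frac1N\sum_{n=1}^Ns_{n+h}\to\mathfrak m(s)$ uniformly in $h\in\mathbb Z$. Call a family $Z$ *regular* if:

- **(R1)** $c\,\overline{c'}$ has a uniform mean for all $c,c'\in Z$.
- **(R2)** Every finite linear combination of members of $Z$ has a minimal orbit closure under $S$.

Every family consisting of nilsequences is regular. An example is $\{(e^{2\pi ip(n)})_n:p\in\mathbb R[t],\ \deg p\le d\}$. The case $d=1$ gives the supremum in (1).

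**Theorem 1.** *Let $E$ be reflexive and $Z$ regular, and assume (B) and (M). Suppose that $\mu$ is finite or that $T$ is power bounded on $L^1$. Then for every $f\in L^1$ and almost every $x$, the norm limit $L(x,c)=\lim_NA_N^cf(x)$ exists for all $c\in Z$, and*

$$\lim_N\ \sup_{c\in Z}\|A_N^cf(x)\|=\sup_{c\in Z}\|L(x,c)\|<\infty.\tag{2}$$

Condition (M) is plainly necessary for this conclusion. Section 8 shows that none of the other hypotheses on $E$, $T$ and $\mu$ can be omitted.

**Corollary 2.** *Let $E$ be reflexive. Suppose either that $T$ is a Chacon operator and $f\in L^p$ with $1\le p<\infty$, or that $T$ is spaCb, $\mu$ is finite and $f\in L^1$. Then, outside a single null set, $\frac1N\sum_{n\le N}c_nT^nf(x)$ converges in norm for every nilsequence $c$. For each regular family, the conclusion of Theorem 1 holds.*

To my knowledge, the assertion for Chacon operators is new already for the weights $\lambda^n$.

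Next we characterize uniform convergence to zero. Say that $F_N\to0$ *locally weakly* if there are measurable sets $X_j$, increasing to a conull set, such that $1_{X_j}F_N\to0$ weakly in $L^1$ for each $j$.

**Theorem 3.** *Let $Z$ be a family, assume (B) and (M), and let $f\in L^1$. Suppose that one of the following holds:*

1. *the hypotheses of Theorem 1 are satisfied;*
2. *$f$ is bounded;*
3. *$T$ is spaCb.*

*Then the following are equivalent.*

- *(a) $\sup_{c\in Z}\|A_N^cf(x)\|\to0$ for almost every $x$.*
- *(b) For every measurable map $c:X\to Z$, the functions $x\mapsto A_N^{c(x)}f(x)$ tend to zero locally weakly.*

In cases 2 and 3, both $E$ and $Z$ are arbitrary. In particular, case 3 determines exactly when the uniform polynomial theorem discussed in [BF, §2.6] holds.

The last theorem contains [BF, Theorem 1.5]. It removes (B), lets the constant depend on $x$, and weakens both the Cesàro bound and the mixing assumption.

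**Theorem 4.** *Let $E$ be any Banach space. Suppose there is a function $C:X\to[0,\infty)$ such that $\omega_Wu(x)\le C(x)\|u\|_1$ a.e. for each $u\in L^1$. Let $f\in L^1$, and suppose that $\frac1N\sum_{n\le N}\lambda^nT^nf\to0$ weakly in $L^1$ for each fixed $|\lambda|=1$. Then (1) holds.*

### Method

Eigenfunctions of $T$ do not suffice for Theorem 1. Multiplication by $e^{2\pi ix}$ on $L^1[0,1]$ has none, yet (1) fails for every $f\ne0$. We replace them by functions whose orbit at almost every point is an integral of conjugated weights. By duality, these functions are dense for the seminorm obtained by integrating $\omega_Z$.

The argument is an operator analogue of joining arguments such as those in [Les, LRR]. Turning a failure of uniformity into a functional is an idea used in [BF]; see also [JL].

## 2. Preliminaries

Fix a probability measure $m$ equivalent to $\mu$. Let $B^*$ be the closed unit ball of $E^*$. Suprema over $Z$ of continuous expressions can be taken over a countable dense subset, so they cause no difficulty with measurability or null sets.

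**Lemma 5 (Banach's principle).** *Assume (M). If $\|u_j\|_1\to0$, then $M_Zu_j\to0$ in $m$-measure.*

*Proof.* Fix $\varepsilon>0$. The sets $\{u:m(M_Zu>r)\le\varepsilon\}$, $r\in\mathbb N$, cover $L^1$. They are closed, by passage to a.e. convergent subsequences and Fatou's lemma. By Baire's theorem, one contains a ball of some radius $\delta$. Subadditivity gives $m(M_Zv>2r)\le2\varepsilon$ whenever $\|v\|_1<\delta$. Now rescale. ∎

The next proof is Chacon's filling scheme [Ch]. What matters here is that the scheme does not depend on the weight.

**Lemma 6.** *If $T$ is a Chacon operator, then $\mu(M_Wf>2Kt)\le\|f\|_1/t$ for all $f\in L^1$ and $t>0$.*

*Proof.* Put $f_0=f$. Recursively, let $d_k(x)$ be the radial truncation of $f_k(x)$ to norm at most $t-\sum_{i<k}\|d_i(x)\|$, and put $r_k=f_k-d_k$ and $f_{k+1}=Tr_k$. Then $\sum_k\|d_k(x)\|\le t$. Also

$$\|f_k\|_1=\|d_k\|_1+\|r_k\|_1\ge\|d_k\|_1+\|f_{k+1}\|_1,$$

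so $\sum_k\|d_k\|_1\le\|f\|_1$.

Let $H$ be the set where some $r_k$ is nonzero. On $H$ we have $\sum_k\|d_k(x)\|=t$, so $\mu(H)\le\|f\|_1/t$. By induction, $T^nf=r_n+\sum_{k=0}^nT^{n-k}d_k$. Hence, outside $H$,

$$\sum_{n=1}^Nc_nT^nf=\sum_{j=0}^NT^j\Big(\sum_{k\ge0:\ 1\le j+k\le N}c_{j+k}d_k\Big).$$

Each inner sum has $L^\infty$ norm at most $t$. By (B), the right side has norm at most $(N+1)Kt\le2NKt$ almost everywhere. ∎

**Separable reduction.** Any countable subset of $L^1$ lies in a $T$-invariant subspace $L^1(X,\mathscr B_0,\mu;E_0)$, where $E_0\subseteq E$ is closed and separable and $\mathscr B_0$ is countably generated and $\sigma$-finite. Indeed, every separable subset of $L^1$ lies in a space of this form, and such a space is separable. Adjoin its image under $T$, repeat, and take the closure of the union. Reflexivity, (B), (M) and power boundedness pass to this subspace.

**Nilsequences.** A basic nilsequence has the form $F(g^ny)$, where $G$ is a nilpotent Lie group, $\Gamma$ is a discrete cocompact subgroup, $g\in G$, $y\in G/\Gamma$ and $F\in C(G/\Gamma)$. A nilsequence is a uniform limit of basic ones. We use three standard facts.

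- **(N1)** Nilsequences form an algebra closed under conjugation. Each has a uniform mean and a minimal orbit closure [Lei; HK2, Chapter 11].
- **(N2)** Every basic nilsequence can be realized with $G$ connected and simply connected [Lei, §1.11]. There are countably many such pairs $(G,\Gamma)$ up to isomorphism, since by Mal'cev's theorem the finitely presented group $\Gamma$ determines the pair.
- **(N3)** For such a pair, the group of polynomial sequences $g:\mathbb Z\to G$ adapted to the lower central series is compact modulo its subgroup of $\Gamma$-valued sequences. Each $F(g(n)\Gamma)$ is a nilsequence [GTZ, Appendix C].

Thus, for $\|F\|_\infty\le1$, the sequences $F(g(n)\Gamma)$ form a regular family containing all the sequences $F(g^ny)$. Let $F$ range over countable dense sets. We obtain countably many regular families whose union is uniformly dense in the nilsequences bounded by $1$.

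## 3. Functionals dominated by the Wiener–Wintner seminorm

In this section assume (B) and (M), and let $E$ be separable. Define a seminorm on $D$ by

$$\Omega(u)=\int\omega_Zu\,dm\le K\|u\|_\infty.$$

Give $B^*$ the weak* topology, so that $Y=Z\times B^*$ is compact and metrizable.

**Proposition 7.** *Let $\gamma$ be a linear functional on $D$ with $|\gamma|\le\Omega$. There are a measure $\rho\ll\mu$ with $\rho(X)\le K$ and a measurable family $(\kappa_x)_{x\in X}$ of probability measures on $Y$ such that the functionals*

$$\gamma_j(u)=\int_X\int_Yc_j\langle u(x),\eta\rangle\,d\kappa_x(c,\eta)\,d\rho(x)\qquad(j\in\mathbb Z)\tag{3}$$

*satisfy*

$$\gamma_0=\gamma,\qquad\gamma_{j+1}(Tu)=\gamma_j(u)\quad(u\in D).\tag{4}$$

*Proof.* **Step 1: extension.** For a finitely supported sequence $U=(u_j)_{j\in\mathbb Z}$ in $D$, define

$$[U](x)=\sup_{c\in Z}\Big\|\sum_jc_ju_j(x)\Big\|,$$

$$P(U)=\int\limsup_N\sup_{c\in Z}\Big\|\frac1N\sum_{n=1}^N\sum_jc_{n+j}T^nu_j(x)\Big\|\,dm(x).$$

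The inner sum over $j$ equals $T^n\big(\sum_j(S^nc)_ju_j\big)(x)$. Hence $P$ is a seminorm, and

$$P(U)\le K\|[U]\|_\infty.\tag{5}$$

Write $u^{(j)}$ for the sequence with $u$ in position $j$ and zero elsewhere. Since $SZ=Z$, we have $P(u^{(j)})=\Omega(u)$. Telescoping and (B) give $P\big((Tu)^{(j+1)}-u^{(j)}\big)=0$.

By Hahn–Banach there is a linear functional $\Lambda$ with $|\Lambda|\le P$ and $\Lambda(u^{(0)})=\gamma(u)$. The functionals $\gamma_j(u):=\Lambda(u^{(j)})$ satisfy (4). It remains to represent them as in (3).

**Step 2: localization.** If $H_i\downarrow\varnothing$, then Lemma 5, (B) and bounded convergence give

$$|\Lambda(1_{H_i}U)|\le\sum_j\Omega(1_{H_i}u_j)\to0.$$

Thus $H\mapsto\Lambda(1_HU)$ is a complex measure. Put

$$\rho(H)=\sup\{|\Lambda(1_HU)|:[U]\le1\text{ a.e.}\}.$$

This set function is countably subadditive on disjoint unions. It is also superadditive: for disjoint $H_1,H_2$, test with $z_11_{H_1}U_1+z_21_{H_2}U_2$, where $z_1,z_2$ are suitable unimodular constants. Hence $\rho$ is a measure. Clearly $\rho\ll\mu$, and (5) gives $\rho(X)\le K$.

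If $[U]\le t$ on $H$, then $|\Lambda(1_HU)|\le t\rho(H)$. Partitioning $X$ into finitely many sets on which $[U]$ is nearly constant gives

$$|\Lambda(U)|\le\int[U]\,d\rho.\tag{6}$$

**Step 3: disintegration.** We use a Hahn–Banach argument in the manner of Strassen [St]. Define $F_U\in L^1(\rho;C(Y,\mathbb R))$ by

$$F_U(x)(c,\eta)=\operatorname{Re}\sum_jc_j\langle u_j(x),\eta\rangle.$$

Then $\max_YF_U(x)=[U](x)$. By (6), the real linear functional $F_U\mapsto\operatorname{Re}\Lambda(U)$ is well defined. It is dominated by the sublinear functional $F\mapsto\int\max_YF(x)\,d\rho(x)$. Extend it to $L^1(\rho;C(Y,\mathbb R))$, preserving this domination.

The extension is bounded. Since $C(Y,\mathbb R)$ is separable, it is represented by a bounded weak* measurable family of signed measures $\kappa_x$. Test on the functions $1_H\psi$, with $\psi$ in a countable dense set. For $\rho$-almost every $x$, we obtain $\int\psi\,d\kappa_x\le\max\psi$ for all $\psi$. This says that $\kappa_x$ is a probability measure. On the exceptional set, replace it by a fixed probability measure.

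We have proved the real part of (3). Replacing $u$ by $iu$ gives the imaginary part. ∎

## 4. Structured functions are dense

Define $\varphi_n\in C(Z)$ by $\varphi_n(c)=\overline{c_n}$. Call $v\in D$ *structured* if $v=\Psi\varphi_0$ for some linear map $\Psi:C(Z)\to D$ satisfying, for some constant $C$,

$$\|\Psi\varphi\|_\infty\le C\|\varphi\|_\infty,\qquad T\Psi\varphi=\Psi(\varphi\circ S).\tag{7}$$

The structured functions form a linear space. For such a function, $T^nv=\Psi\varphi_n$.

**Proposition 8.** *Assume the hypotheses of Theorem 1, with $E$ separable. Then the structured functions are dense in $(D,\Omega)$.*

*Proof.* Let $\gamma$ be a linear functional with $|\gamma|\le\Omega$ that vanishes on all structured functions. By Hahn–Banach, it suffices to show that $\gamma=0$.

Take $\rho,\kappa,\gamma_j$ from Proposition 7. Since $E^*$ is separable and reflexive, Pettis's measurability theorem lets us define the Bochner integrals

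$$g_j(x)=\int_Yc_j\eta\,d\kappa_x(c,\eta)\in B^*.$$

They are strongly measurable in $x$, and $\gamma_j(u)=\int\langle u,g_j\rangle\,d\rho$.

**Step 1: construction of structured functions.** Fix $\xi\in E$ with $\|\xi\|\le1$ and a set $H$ with $\mu(H)<\infty$. For $\varphi\in C(Z)$ put

$$u_n^\varphi(x)=1_H(x)\,\xi\int_Y\varphi(S^{-n}c)\,\overline{\langle\xi,\eta\rangle}\,d\kappa_x(c,\eta),
\qquad
\Psi_N\varphi=\frac1N\sum_{n=1}^NT^nu_n^\varphi.$$

By (B), $\|T^ku_n^\varphi\|_\infty\le K\|\varphi\|_\infty$ for all $k\ge0$ and all $n$. These functions are also uniformly bounded in $L^1$, because $\mu$ is finite or $T$ is power bounded. Hence they are bounded in the reflexive space $L^2$.

Let $\Psi\varphi$ be the weak $L^2$ limit of $\Psi_N\varphi$ along a fixed free ultrafilter. Then $\Psi$ is linear. The $L^1$ and $L^\infty$ bounds define closed convex subsets of $L^2$, so they pass to the limit. In particular, $\Psi\varphi\in D$.

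By Marcinkiewicz interpolation, $T|_D$ extends to a bounded, hence weakly continuous, operator on $L^2$. Since $u_n^{\varphi\circ S}=u_{n-1}^\varphi$,

$$T\Psi_N\varphi-\Psi_N(\varphi\circ S)=\frac{T^{N+1}u_N^\varphi-Tu_0^\varphi}{N}\longrightarrow0\quad\text{in }L^2.$$

Thus $\Psi$ satisfies (7), and so $\gamma(\Psi\varphi_0)=0$.

**Step 2: evaluation of $\gamma$.** We have $u_n^{\varphi_0}=1_H\overline{\langle\xi,g_{-n}\rangle}\,\xi$, and (4) gives $\gamma(T^nu)=\gamma_{-n}(u)$. Therefore

$$\gamma(\Psi_N\varphi_0)=\int_H\frac1N\sum_{n=1}^N|\langle\xi,g_{-n}(x)\rangle|^2\,d\rho(x).\tag{8}$$

The functional $\gamma$ is integration against $g_0\,d\rho/d\mu\in L^1(\mu;E^*)$. Approximating this function by simple functions shows that $\gamma$ is weakly $L^2$ continuous on $L^\infty$-bounded subsets of $D$. Hence (8) tends to zero along the ultrafilter.

Now expand the square. By (R1) and dominated convergence, for either choice of sign,

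$$\lim_N\frac1N\sum_{n=1}^N|\langle\xi,g_{\pm n}(x)\rangle|^2
=\iint\mathfrak m(c\overline{c'})\,\langle\xi,\eta\rangle\overline{\langle\xi,\eta'\rangle}\,d\kappa_x(c,\eta)\,d\kappa_x(c',\eta').$$

The right side is nonnegative and independent of the sign. By (8), its $\rho$-integral over $H$ is zero. Let $H$ exhaust $X$, and let $\xi$ range over a countable dense subset $\Xi$ of the unit ball. For $\rho$-almost every $x$, we get

$$\frac1N\sum_{n=1}^N|\langle\xi,g_n(x)\rangle|^2\to0\qquad(\xi\in\Xi).\tag{9}$$

**Step 3: conclusion.** Fix such an $x$. The set $\{g_n(x):n\in\mathbb Z\}$ is totally bounded in norm. Indeed, approximate the map $(c,\eta)\mapsto\eta$ within $\varepsilon$ in $L^1(\kappa_x;E^*)$ by a simple function. Every $g_n(x)$ is then within $\varepsilon$ of one bounded subset of a finite-dimensional space.

Consequently, for each $\varepsilon>0$ there are $\xi_1,\dots,\xi_r\in\Xi$ such that $\|g_n(x)\|\le\varepsilon+\max_i|\langle\xi_i,g_n(x)\rangle|$ for all $n$. With (9), this gives $\frac1N\sum_{n\le N}\|g_n(x)\|\to0$.

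For any $u\in D$, (4), (B) and dominated convergence now give

$$|\gamma(u)|=\Big|\frac1N\sum_{n=1}^N\gamma_n(T^nu)\Big|\le K\|u\|_\infty\int\frac1N\sum_{n=1}^N\|g_n\|\,d\rho\longrightarrow0.\qquad∎$$

## 5. Proofs of Theorem 1 and Corollary 2

Fix a regular family $Z$. Call a sequence $a$ in a Banach space *good* if the norm limit $L_a(c)=\lim_NA_N^ca$ exists for every $c\in Z$ and

$$\omega_Z(a)=\sup_{c\in Z}\|L_a(c)\|<\infty.$$

Whenever the limits exist, $\liminf_N\sup_c\|A_N^ca\|\ge\sup_c\|L_a(c)\|$. So for a good sequence, the limsup defining $\omega_Z$ is a limit.

We will repeatedly use the following closure property:

$$\text{if each }a^j\text{ is good and }\omega_Z(a-a^j)\to0,\text{ then }a\text{ is good.}\tag{10}$$

Indeed, each sequence $(A_N^ca)_N$ is then Cauchy. Moreover, both $\sup_c\|L_a(c)-L_{a^j}(c)\|$ and $|\omega_Z(a)-\omega_Z(a^j)|$ are at most $\omega_Z(a-a^j)$.

**Lemma 9.** *If $E$ is reflexive and $R:C(Z)\to E$ is bounded and linear, then $a_n=R\varphi_n$ is good.*

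*Proof.* **Step 1: finite combinations.** Let $b$ be a finite linear combination of conjugates of members of $Z$. Its orbit closure $O$ is minimal by (R2). By compactness of $Z$, every $b'\in O$ is again such a combination. Thus $cb'$ has a uniform mean for every $(c,b')\in Z\times O$.

Given $(c,b')$, minimality and compactness provide $n_i$ with $S^{n_i}b'\to b$ and $S^{n_i}c\to c''\in Z$. A uniform mean is constant on an orbit closure, so $\mathfrak m(cb')=\mathfrak m(c''b)$. Hence

$$|\mathfrak m(cb')|\le s:=\sup_{c''\in Z}|L_b(c'')|\quad\text{on }Z\times O.$$

Choose $N_i\to\infty$ and $c^i\in Z$ with $|A_{N_i}^{c^i}b|\to\omega_Z(b)$. Let $\tau$ be a weak* limit point of the measures $N_i^{-1}\sum_{n=1}^{N_i}\delta_{(S^nc^i,S^nb)}$. It is invariant under $S\times S$. By invariance and dominated convergence,

$$\omega_Z(b)=\Big|\int c_0b'_0\,d\tau\Big|=\Big|\int\mathfrak m(cb')\,d\tau\Big|\le s.$$

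So $b$ is good.

**Step 2: scalar integrals.** For a complex measure $\theta$ on $Z$, put $\widehat\theta_n=\int\overline{c_n}\,d\theta(c)$. Then

$$\frac1N\sum_{n=1}^N|\widehat\theta_n|^2=\iint k_N\,d\theta\,d\overline\theta,\qquad k_N(c,c')=\frac1N\sum_{n=1}^N\overline{c_n}c'_n.\tag{11}$$

By (R1), $k_N$ converges pointwise and boundedly to a function $k$. So the averages in (11) converge for every $\theta$.

We use Maurey's sampling argument. Write $\theta=h\nu$, where $\nu$ is a probability measure and $|h|=\|\theta\|$. Choose $c^1,\dots,c^J$ independently with law $\nu$, and put $\theta'=J^{-1}\sum_jh(c^j)\delta_{c^j}$. For every $n$,

$$\mathbb E|\widehat\theta_n-\widehat{\theta'}_n|^2\le\|\theta\|^2/J.$$

Apply (11) to $\theta-\theta'$. By Fatou's lemma, the limit is at most $\|\theta\|^2/J$ for some sample. For that sample, Cauchy–Schwarz gives $\omega_Z(\widehat\theta-\widehat{\theta'})\le\|\theta\|/\sqrt J$. By Step 1 and (10), $\widehat\theta$ is good.

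**Step 3: a compactness property.** We claim that if $\zeta_i\to0$ weakly in $E^*$ and $N_i\to\infty$, then

$$\frac1{N_i}\sum_{n=1}^{N_i}|\langle a_n,\zeta_i\rangle|^2\to0.\tag{12}$$

The measures $R^*\zeta_i$ tend to zero in the weak topology of the Banach space $C(Z)^*$. Write $R^*\zeta_i=h_i\nu$ for a common probability measure $\nu$. Then $h_i\to0$ weakly in $L^1(\nu)$, so $(h_i)$ is uniformly integrable by the Dunford–Pettis theorem.

The functions $h_i\otimes\overline{h_i}$ are therefore uniformly integrable for $\nu\otimes\nu$. Their integrals over each measurable rectangle tend to zero, so they tend to zero weakly in $L^1(\nu\otimes\nu)$. In particular, their integrals against $k$ tend to zero. Their integrals against $k_{N_i}-k$ also tend to zero, by uniform integrability and Egorov's theorem. Now (11) gives (12).

**Step 4: conclusion.** For every $\eta\in E^*$, the sequence $\langle a_n,\eta\rangle=\widehat{(R^*\eta)}_n$ is good by Step 2. By reflexivity, $A_N^ca$ has a weak limit $L_a(c)$ for each $c\in Z$.

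Take any $N_i\to\infty$, $c^i\in Z$ and $\eta_i\in B^*$. Pass to a subsequence along which $\eta_i\to\eta\in B^*$ weakly. By (12) and Cauchy–Schwarz,

$$\langle A_{N_i}^{c^i}a,\eta_i-\eta\rangle\to0.\tag{13}$$

If $c^i=c$ for all $i$, it follows that $\langle A_{N_i}^ca-L_a(c),\eta_i\rangle\to0$ along this subsequence. Since $N_i$ and $\eta_i$ were arbitrary, $A_N^ca\to L_a(c)$ in norm.

Finally, choose the data so that $|\langle A_{N_i}^{c^i}a,\eta_i\rangle|\to\omega_Z(a)$. Then (13) and Step 2 give

$$\omega_Z(a)\le\omega_Z(\langle a,\eta\rangle)=\sup_c|\langle L_a(c),\eta\rangle|\le\sup_c\|L_a(c)\|.\qquad∎$$

**Proof of Theorem 1.** By the separable reduction, we may assume that $E$ is separable.

Let $v=\Psi\varphi_0$ be structured. Choose a countable dense $\mathbb Q(i)$-subspace of $C(Z)$ containing all the $\varphi_n$. Outside one null set, $\varphi\mapsto(\Psi\varphi)(x)$ is bounded and $\mathbb Q(i)$-linear on this subspace, and $T^nv(x)=(\Psi\varphi_n)(x)$ for all $n\ge0$. This map extends to a bounded operator $R_x:C(Z)\to E$. By Lemma 9, $(T^nv(x))_n$ is good for almost every $x$.

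Given $f\in L^1$, choose $u_j\in D$ with $u_j\to f$ in $L^1$. By Proposition 8, choose structured $v_j$ with $\Omega(u_j-v_j)\to0$. Lemma 5 then gives $\omega_Z(f-v_j)\to0$ in $m$-measure, and hence almost everywhere along a subsequence. By (10), $(T^nf(x))_n$ is good for almost every $x$. ∎

**Proof of Corollary 2.** In both cases (M) holds for $W$, so Theorem 1 applies to $f\in L^1$ and every regular family.

If $T$ is a Chacon operator and $1<p<\infty$, interpolation extends $T$ to $L^p$. Lemma 6, (B) and Marcinkiewicz interpolation give $\|M_Wf\|_p\le C_p\|f\|_p$, first on $D$ and then on $L^p$ by Fatou's lemma. Since $D$ is dense in $L^p$, (10) extends the conclusion of Theorem 1 to $f\in L^p$.

Apply this to the countably many families from Section 2. Discard their exceptional sets and the null set $\{M_Wf=\infty\}$. At every remaining point, the inequality

$$\|A_N^cf(x)-A_N^{c'}f(x)\|\le\|c-c'\|_\infty M_Wf(x)$$

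extends convergence to all nilsequences bounded by $1$. Scaling gives all nilsequences. ∎

## 6. Proof of Theorem 3

By Egorov's theorem, almost everywhere convergence to zero implies local weak convergence to zero. So (a) implies (b). Assume (b).

**Case 1.** The limit $L(x,c)$ from Theorem 1 is jointly measurable on a set $X_f\times Z$, with $X_f$ conull. If (a) fails, then by (2) the measurable set $\{(x,c):L(x,c)\ne0\}$ has nonempty fibres over a set of positive measure.

By the von Neumann–Aumann selection theorem [CV, Theorem III.22], there is a measurable $c:X\to Z$ with $L(x,c(x))\ne0$ on that set. The functions $A_N^{c(x)}f(x)$ converge almost everywhere to $L(x,c(x))$, and locally weakly to zero. Egorov's theorem forces these limits to agree, a contradiction.

**Cases 2 and 3.** Fix $\delta>0$. There is $u\in D$ with

$$\omega_Z(f-u)\le\delta\quad\text{a.e.}$$

In case 2, take $u=f$. In case 3, use the density of $D$ and the paCb inequality.

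Apply the separable reduction to $f$ and $u$, obtaining $\mathscr B_0$ and $E_0$. On the reduced space, Hahn–Banach gives a functional $\gamma$ with $|\gamma|\le\Omega$ and $\gamma(u)=\Omega(u)$. Apply Proposition 7, and write $\rho=w\mu$. This formula defines $\rho$ on all of $\mathscr B$.

There is a measurable map $(x,t)\mapsto(c(x,t),\eta(x,t))\in Y$ whose law, for fixed $x$ and uniform $t\in[0,1]$, is $\kappa_x$ [Ka, Lemma 3.22]. By (3) and (4), for every $N$,

$$\Omega(u)=\frac1N\sum_{n=1}^N\gamma_n(T^nu)=\int_0^1I_N(t)\,dt,$$

where

$$I_N(t)=\int_X\langle A_N^{c(x,t)}u(x),\eta(x,t)\rangle\,d\rho(x).$$

Fix $t$ and $\varepsilon>0$. Since $\rho$ is finite, we can choose $X'$ with $\rho(X\setminus X')<\varepsilon$ such that:

- $w$ is bounded on $X'$;
- $\sup_{c\in Z}\|A_N^c(f-u)\|\le\delta+\varepsilon$ on $X'$ for all large $N$;
- $1_{X'}A_N^{c(\cdot,t)}f\to0$ weakly in $L^1$.

The last condition uses (b). The functional $F\mapsto\int_{X'}\langle F,\eta(\cdot,t)\rangle w\,d\mu$ is bounded on $L^1(X,\mathscr B,\mu;E_0)$ and extends to $L^1$. So it tends to zero on $A_N^{c(\cdot,t)}f$. Writing $u=f-(f-u)$ on $X'$, and using (B) off $X'$, we obtain

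$$\limsup_N|I_N(t)|\le K(\delta+\varepsilon)+\varepsilon K\|u\|_\infty.$$

Let $\varepsilon\to0$. Since $|I_N|\le K^2\|u\|_\infty$, the reverse Fatou lemma gives $\Omega(u)\le K\delta$. Hence $\int\omega_Zf\,dm\le(K+1)\delta$. As $\delta$ was arbitrary, (a) follows. ∎

## 7. Proof of Theorem 4

For any sequence $b$ in $E$,

$$\omega_W(b)=\limsup_N\sup_{\eta\in B^*}\frac1N\sum_{n=1}^N|\langle b_n,\eta\rangle|.\tag{14}$$

In particular, $\omega_W(b)<\infty$ implies $\|b_n\|=O(n)$.

For a polynomial $q(z)=\sum_hq_hz^h$, write $(q\cdot a)_n=\sum_hq_ha_{n+h}$. For almost every $x$, the sequence $a_n=T^nf(x)$ satisfies

$$\omega_W(q\cdot a)\le C(x)\|q(T)f\|_1\tag{15}$$

for all $q$ with coefficients in $\mathbb Q(i)$. By continuity of seminorms on finite-dimensional spaces, (15) then holds for all $q$. Fix such an $x$.

**Observation.** Let $G$ be a linear functional on polynomials such that $|G(q)|\le\omega_W(q\cdot a)$ and $G(zq)=\overline\lambda G(q)$, where $|\lambda|=1$. Then $G(1)=0$.

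Indeed, (15) and Hahn–Banach give $g\in(L^1)^*$ with $G(q)=\langle q(T)f,g\rangle$. Therefore

$$G(1)=\Big\langle\frac1N\sum_{n=1}^N\lambda^nT^nf,g\Big\rangle\longrightarrow0.$$

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$.

**Step 1: $\|a_N\|/N\to0$.** This is the point for which [BF] uses (B). Suppose instead that $|\langle a_{N_k},\eta_k\rangle|\ge\delta N_k$, where $\delta>0$, $N_k\to\infty$ and $\eta_k\in B^*$. For $h\in\mathbb Z$, put

$$\beta_h(q)=\lim_{k\to\mathcal U}\frac{\langle(q\cdot a)_{N_k+h},\eta_k\rangle}{N_k}.$$

Using (14) with $N=N_k+H$ gives $\sum_{|h|\le H}|\beta_h(q)|\le\omega_W(q\cdot a)$ for every $H$. Also $\beta_h(zq)=\beta_{h+1}(q)$. Hence the Observation applies to $G=\sum_{h\in\mathbb Z}\lambda^h\beta_h$, for each $|\lambda|=1$.

The absolutely convergent Fourier series $\sum_h\lambda^h\beta_h(1)$ therefore vanishes identically. Thus $\beta_0(1)=0$, contradicting $|\beta_0(1)|\ge\delta$.

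**Step 2: uniformity.** Suppose that (1) fails at $x$. Then there are $N_k\to\infty$, $|\lambda_k|=1$ and $\eta_k\in B^*$ such that

$$G(q)=\lim_{k\to\mathcal U}\frac1{N_k}\sum_{n=1}^{N_k}\lambda_k^n\langle(q\cdot a)_n,\eta_k\rangle$$

satisfies $G(1)\ne0$. Clearly $|G(q)|\le\omega_W(q\cdot a)$. Put $\lambda=\lim_{\mathcal U}\lambda_k$. Shifting the summation index gives $G(zq)=\overline\lambda G(q)$, because the boundary terms vanish by Step 1. This contradicts the Observation. ∎

## 8. Examples and sharpness

Put $b_j=e^{i\log j}$ for $j\ge1$. Its Cesàro averages equal $e^{i\log N}/(1+i)+o(1)$, so they diverge. In the first two examples, $X=\{0,1,2,\dots\}$ and $E=\mathbb C$.

**Condition (B) cannot be omitted from Theorem 1.** Let $\mu\{j\}=2^{-j}$, and define

$$Tf(0)=\sum_{j\ge1}2^{-j}b_jf(j),\qquad Tf(1)=0,\qquad Tf(j+1)=2f(j)\quad(j\ge1).$$

Then $\|T^n\|\le2$ on $L^1$. Also $T$ is paCb, since $|T^nf(0)|\le\|f\|_1$ and $T^nf(j)=0$ for $n\ge j\ge1$. For $f=2\cdot1_{\{1\}}$, however, $T^nf(0)=b_n$. Even the unweighted averages diverge.

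**Finiteness or power boundedness cannot be omitted.** Let $\mu\{0\}=1$ and $\mu\{j\}=1/j$ for $j\ge1$. Define

$$Tf(0)=f(0),\qquad Tf(j)=f(j+1)+(b_{j+1}-b_j)f(0)\quad(j\ge1).$$

Since $|b_{j+1}-b_j|\le1/j$, this operator is bounded on $L^1$. For $j\ge1$,

$$T^nf(j)=f(j+n)+(b_{j+n}-b_j)f(0).$$

So (B) holds with $K=3$. Kronecker's lemma gives $\frac1N\sum_{n\le N}|f(j+n)|\to0$, so $T$ is spaCb. Yet the averages of $f=1_{\{0\}}$ diverge at every $j\ge1$.

**Reflexivity cannot be omitted.** If $X$ is a point, Theorem 1 implies that every power-bounded operator on $E$ is mean ergodic. This fails in every nonreflexive space with a Schauder basis [FLW].

**Constant weights do not suffice in Theorem 3(b).** Following [BF], let $Tf(x)=e^{2\pi ix}f(x+\alpha)$ on $\mathbb R/\mathbb Z$, with $\alpha$ irrational. This operator is spaCb, and $T^n1(x)=e^{2\pi i(nx+\binom n2\alpha)}$. Thus $A_N^c1\to0$ weakly for every fixed weight $c$. The measurable choice of quadratic phases $c_n(x)=e^{-2\pi i(nx+\binom n2\alpha)}$ makes every average equal to $1$.

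**Theorem 4 applies beyond spaCb operators.** Let $\phi$ be a weakly mixing transformation of a probability space $(X,\nu)$. Choose $0<w\le1$ with $w/(w\circ\phi)$ essentially unbounded. Put $d\mu=d\nu/w$ and $Tf=w\cdot((f/w)\circ\phi)$. By Birkhoff's theorem $T$ is paCb, but (B) fails. Every $f\in L^1$ with $\int f\,d\mu=0$ satisfies the hypothesis of Theorem 4.

**Chacon operators need not have contractive majorants.** Let $X=\{1,\dots,d\}$ with counting measure, $E=\ell^2_d$, and $(Tf(i))_j=d^{-1/2}(f(j))_i$. This operator contracts both $L^1$ and $L^\infty$. If a positive matrix $Q$ satisfies $\|Tf(i)\|\le\sum_jQ_{ij}\|f(j)\|$ for all $f$, then every $Q_{ij}\ge d^{-1/2}$. Hence $\|Q\|\ge\sqrt d$.

For unbounded $f$ outside cases 1 and 3, I do not know whether the equivalence in Theorem 3 holds.
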